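\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cE}{{\mathscr{E}}}
\newcommand{\cN}{{\mathscr{N}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\bD}{{\mathbf{D}}}

\DeclareMathOperator{\Fdim}{\mathrm{Fdim}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Fano hosts of small dimension]%
{Embedding derived categories of hypersurfaces\\[1ex]into Fano varieties of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bounded derived category of any smooth projective hypersurface of dimension~$n$ and degree~$d$
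is shown to embed into that of a smooth Fano variety of dimension at most \mbox{$n + 6\log_2(d+1)$}.
In the known embeddings the dimension grows linearly with~$d$.
Similar bounds hold for general complete intersections and for ample divisors in rational homogeneous varieties.
As a consequence, derived categories of Fano $m$-folds can contain curves whose genus is exponential in~$m^2$.
\end{abstract}

\maketitle

We work over $\CC$ and write $\bD(X)$ for the bounded derived category of coherent sheaves
on a smooth connected projective variety~$X$.
A smooth Fano variety $Y$ is a \emph{Fano host} of $X$ if there is a fully faithful functor $\bD(X) \to \bD(Y)$.
Bondal asked in 2011 whether every $X$ has a Fano host.
Kiem and Lee~\cite{KL} made this question quantitative by introducing the \emph{Fano dimension}
\begin{equation*}
\Fdim(X) = \min \{ \dim Y \mid \text{$Y$ is a Fano host of $X$} \}.
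\end{equation*}
It measures how complicated the derived category of a Fano variety of given dimension can be.
For instance, Kuznetsov~\cite{K18} found hosts of dimension~4 for general Reye congruences
and of dimension~6 for general Enriques surfaces, and Tufo~\cite{Tu} lowered~6 to~4.

One might hope that $\Fdim(X)$ is always close to $\dim X$.
The following observation shows that this fails already for plane curves.

\begin{lemma}[{cf.~\cite{KL}}]
\label{lemma:lower}
Let $Y$ be a Fano host of a variety $X$ of dimension $n > 0$.
Then the sum of the Betti numbers of $X$ is bounded in terms of $\dim Y$.
Moreover, if $h^{n,0}(X) \ne 0$, then $\dim Y \ge n + 2$.
\end{lemma}

\begin{proof}
Hochschild homology of $X$ is a direct summand of that of $Y$, see~\cite{K09}, so for each~$i$ we have
\begin{equation*}
\sum_{p - q = i} h^{p,q}(X) \le \sum_{p - q = i} h^{p,q}(Y).
\end{equation*}
The first claim follows because smooth Fano varieties of given dimension form a bounded family~\cite{KMM}.
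For the second take $i = n$: if $h^{p,q}(Y) \ne 0$ and $p > q$, then Kodaira vanishing gives $q \ge 1$ and~$p \le \dim Y - 1$.
\end{proof}

So the real question is how fast the Fano dimension grows.
The basic case is that of a smooth hypersurface $X \subset \PP^{n+1}$ of large degree~$d$.
By a theorem of Kiem, Kim, Lee and Lee~\cite{KKLL} every smooth complete intersection has a Fano host,
and their host of~$X$ has dimension about $2d - n$.
The purpose of this note is to prove the exponentially smaller bound
\begin{equation}
\label{eq:main}
\Fdim(X) \le n + 6\log_2(d+1).
\end{equation}
Its error term does not depend on~$n$.
Thus the lower bound $n + 2$ of Lemma~\ref{lemma:lower} is asymptotically sharp as $n \to \infty$
for all non-Fano hypersurfaces of degree~$2^{o(n)}$.

The idea is to produce the degree $d$ by repeated squaring.
We embed $\PP^{n+1}$ into a tower of about $\log_2 d$ projective bundles with fibers of bounded dimension,
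in such a way that each floor doubles the polarization.
The equation of $X$ then extends to an equation of small degree on each floor, which defines a Fano variety.
To recover~$X$ we apply the Cayley trick to each floor separately.

We give two versions of the construction, one for complete intersections and one for divisors of arbitrary multidegree.

\bigskip

We begin with the form of the Cayley trick that we need.
Let $Z$ be a smooth projective variety, possibly disconnected, and let $J$ be a finite set.
For each $j \in J$ fix a divisor class $\xi_j$ on $Z$, an integer $a_j \ge 2$, and a section
\begin{equation*}
u_j \in H^0(Z, \cO(\xi_j)^{\oplus a_j}).
\end{equation*}
We call these sections \emph{transverse} if for each $I \subset J$ the common zero scheme of the $u_j$ with $j \in I$
is smooth of codimension $\sum_{j \in I} a_j$.
Denote by $X \subset Z$ the common zero scheme of all the~$u_j$.
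Let~$\eta_j$ be the hyperplane class of $\PP^{a_j - 1}$ and $\mu_j$ the vector of its homogeneous coordinates.
We set
\begin{equation}
\label{eq:y}
Y = \big\{ \mu_j \cdot u_j = 0 \ \text{for all $j \in J$} \big\} \subset Z \times \prod_{j \in J} \PP^{a_j - 1},
\qquad
r = \sum_{j \in J} (a_j - 1).
\end{equation}
The scheme $Y$ contains $P = X \times \prod \PP^{a_j - 1}$.
Let $\iota \colon P \to Y$ be the embedding and $p \colon P \to X$ the projection.

\begin{lemma}
\label{lemma:cayley}
If the sections $u_j$ are transverse, then $Y$ is smooth of dimension $\dim X + 2r$, and
\begin{equation*}
-K_Y = -K_Z - \sum \xi_j + \sum (a_j - 1)\eta_j.
\end{equation*}
The functor $\iota_*p^* \colon \bD(X) \to \bD(Y)$ is fully faithful.
The map $\iota_*p^* \colon H^i(X,\ZZ) \to H^{i+2r}(Y,\ZZ)$ has the left inverse $(-1)^r p_*\iota^*$.
\end{lemma}

\begin{proof}
Take a point $(z,\mu) \in Y$ and put $I = \{ j \mid u_j(z) = 0 \}$.
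For $j \notin I$ the equation $\mu_j \cdot u_j$ has a nonzero derivative along $\PP^{a_j - 1}$, and no other equation involves~$\mu_j$.
Hence a linear relation among the differentials of the equations can only involve indices $j \in I$.
For such $j$ the differential is $\mu_j \cdot du_j$.
By transversality the components of all the $du_j$ with $j \in I$ are linearly independent at~$z$, so the relation is trivial.
Thus $Y$ is a smooth complete intersection of divisors of classes $\xi_j + \eta_j$,
which gives its dimension and its canonical class.

The normal bundle $\cN$ of $P$ in $Y$ is the kernel of the map
$\bigoplus \cO(\xi_j)^{\oplus a_j} \to \bigoplus \cO(\xi_j + \eta_j)$ given by the~$\mu_j$.
By the Euler sequence
\begin{equation*}
\cN \cong \bigoplus_{j \in J} \cO_X(\xi_j) \boxtimes \Omega_{\PP^{a_j - 1}}(1).
\end{equation*}
The bundles $\Omega^q(q)$ on a projective space are acyclic for $q > 0$.
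So the derived pushforward $p_*\Lambda^q\cN$ vanishes for $q > 0$, while $p_*\cO_P \cong \cO_X$.
If $\cE$ is a vector bundle on $X$, the $q$-th cohomology sheaf of $\iota^!\iota_*p^*\cE$ is $p^*\cE \otimes \Lambda^q\cN$.
Therefore the adjunction unit $\cE \to p_*\iota^!\iota_*p^*\cE$ is an isomorphism.
Vector bundles generate $\bD(X)$, so $\iota_*p^*$ is fully faithful.

Finally, the rank of $\cN$ and the relative dimension of $p$ are both equal to~$r$.
By the self-intersection formula, $p_*\iota^*\iota_*p^*$ acts on cohomology as multiplication by $p_*c_r(\cN) = (-1)^r$.
\end{proof}

The point of the lemma is that imposing the $a_j$ equations $u_j = 0$ in this way
subtracts from $-K_Z$ only one copy of $\xi_j$, whatever $a_j$ is.

\bigskip

Next we describe the tower.
Let $M$ be a smooth connected projective variety with a globally generated divisor class~$H$,
and let $a_0,\dots,a_k$ be positive integers.
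Consider the bundles of lines
\begin{equation*}
T_0 = \PP_M\big(\cO^{\oplus a_0} \oplus \cO(-H)\big),
\qquad
T_j = \PP_{T_{j-1}}\big(\cO^{\oplus a_j} \oplus \cO(-2\xi_{j-1})\big)
\quad\text{for $1 \le j \le k$},
\end{equation*}
where $\xi_j$ is the relative hyperplane class of $T_j$.
We put $T = T_k$ and omit pullbacks from the notation.
Then
\begin{equation}
\label{eq:kt}
-K_T = (-K_M - H) + \sum_{j < k} (a_j - 1)\xi_j + (a_k + 1)\xi_k.
\end{equation}
By induction each $\xi_j$ is globally generated, and it is ample relative to the previous floor.
So the sum of~$\sum \xi_j$ with any ample class on $M$ is ample on~$T$.

The fiber coordinates on $T_j$ are sections
\begin{equation*}
u_j \in H^0(T_j, \cO(\xi_j)^{\oplus a_j}),
\qquad
y_j \in H^0(T_j, \cO(\xi_j - 2\xi_{j-1}))
\end{equation*}
with no common zeros; for $j = 0$ one should read $H$ in place of $2\xi_{-1}$.
The equations $u_j = 0$ define a section of $T_j$ over the previous floor.
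It follows that for $I \subset \{0,\dots,k\}$ the scheme
\begin{equation*}
T(I) = \{ u_j = 0 \ \text{for all $j \in I$} \} \subset T
\end{equation*}
is smooth over $M$ and has codimension $\sum_{j \in I} a_j$.
It also follows that
\begin{equation*}
S_j = \{ u_0 = \dots = u_j = 0 \} \subset T_j
\end{equation*}
projects isomorphically onto~$M$.
Put $z_0 = y_0$ and $z_j = y_jz_{j-1}^2$.
Then $z_j$ is a section of $\cO(\xi_j - 2^jH)$ with no zeros on~$S_j$,
and we use it to identify $\cO(\xi_j)\vert_{S_j}$ with $\cO_M(2^jH)$.

\begin{lemma}
\label{lemma:tower}
Let $d = \sum_{j=0}^l \epsilon_j2^j$, where $l \le k$, $\epsilon_j \in \{0,1\}$, and $\epsilon_l = 1$.
Put $D = \sum \epsilon_j\xi_j$.
Then the map
\begin{equation*}
H^0(T_l, \cO(D)) \to H^0(M, \cO(dH))
\end{equation*}
of restriction to $S_l$ is surjective, and the sections in its kernel have no common zeros outside~$S_l$.
\end{lemma}

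\begin{proof}
A section $F$ of $\cO(dH)$ is the restriction of $F \cdot \prod z_j^{\epsilon_j}$.

Since $D - \xi_l$ is globally generated, for the second claim it is enough to find, for a point $t \in T_l \setminus S_l$,
a section of $\cO(\xi_l)$ that vanishes on $S_l$ but not at~$t$.
If $u_l(t) \ne 0$, a component of $u_l$ will do.
Otherwise we have $l > 0$ and $y_l(t) \ne 0$, and the image $t' \in T_{l-1}$ of $t$ is not in~$S_{l-1}$.
By induction there is a section $v$ of $\cO(\xi_{l-1})$ vanishing on $S_{l-1}$ but not at~$t'$, and we take~$y_lv^2$.
\end{proof}

\bigskip

For the first construction assume that $-K_M - H$ is ample; the main example is a projective space with its hyperplane class.
Let $X \subset M$ be a smooth connected complete intersection, defined by sections
\begin{equation*}
F_i \in H^0(M, \cO(d_iH)),
\qquad
d_i \ge 1,
\quad
1 \le i \le c.
\end{equation*}
We need the following condition:
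\begin{equation}
\label{eq:flag}
\text{for each $l$, the $F_i$ with $d_i < 2^l$ define a smooth subscheme of expected codimension.}
\end{equation}
It holds automatically for hypersurfaces and, more generally, when all the $d_i$ are equal.
For arbitrary degrees it holds for general $F_i$ by Bertini's theorem.

We denote by $s(d)$ the sum of the binary digits of~$d$. Note that $s(d) \le \log_2(d+1)$.

\begin{theorem}
\label{theorem:ci}
Let $H$ be a globally generated divisor class on $M$ such that $-K_M - H$ is ample,
and let $X \subset M$ be a complete intersection as above satisfying~\eqref{eq:flag}.
Then $X$ has a Fano host of dimension
\begin{equation*}
\dim X + 4\max_i \lfloor \log_2 d_i \rfloor + 2\sum_i s(d_i).
\end{equation*}
In particular, inequality~\eqref{eq:main} holds for every smooth hypersurface of degree $d$ in $\PP^{n+1}$, $n \ge 1$.
\end{theorem}

\begin{proof}
Write $d_i = \sum_j \epsilon_{ij}2^j$ with $\epsilon_{ij} \in \{0,1\}$, and put
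\begin{equation*}
k_i = \lfloor \log_2 d_i \rfloor,
\qquad
k = \max_i k_i,
\qquad
e_j = \sum_i \epsilon_{ij}.
\end{equation*}
Consider the tower $T$ with
\begin{equation}
\label{eq:aj}
a_j = e_j + 3 \quad\text{for $j < k$},
\qquad
a_k = e_k + 1.
\end{equation}
All these numbers are at least~2, because $e_k \ge 1$.
Put $D_i = \sum_j \epsilon_{ij}\xi_j$.
By Lemma~\ref{lemma:tower} the sections of $\cO(D_i)$ on $T_{k_i}$ that restrict to $F_i$ on $S_{k_i}$ form a nonempty affine space~$A_i$.
Put $A = \prod A_i$, choose a general point $(G_1,\dots,G_c) \in A$, and define
\begin{equation*}
Z = \{ G_1 = \dots = G_c = 0 \} \subset T.
\end{equation*}

We claim that for each $I \subset \{0,\dots,k\}$ the scheme $Z \cap T(I)$ is smooth of codimension $c$ in~$T(I)$.
By generic smoothness it suffices to show that the equations $G_i(t) = 0$ on $T(I) \times A$
have independent differentials at each of their common zeros~$(t,G)$.
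Let $l \ge -1$ be the largest index such that $u_0,\dots,u_l$ all vanish at~$t$.

If $k_i > l$, the image of $t$ in $T_{k_i}$ is not in $S_{k_i}$.
By Lemma~\ref{lemma:tower} the $i$-th equation then has a nonzero derivative along $A_i$,
and the other equations do not depend on this factor.
So a linear relation among the differentials can only involve the equations with $k_i \le l$, that is, with $d_i < 2^{l+1}$.
Restrict these to the subvariety $T(I \cup \{0,\dots,l\}) \times \{G\}$, which contains our point and is smooth over~$M$.
There they are the pullbacks of the corresponding $F_i$, whose differentials are independent by~\eqref{eq:flag}.
This proves the claim.

The claim says that $Z$ is smooth and that the sections $u_0,\dots,u_k$ are transverse on~$Z$.
Their common zero scheme is $Z \cap S_k \cong X$.
Since $\sum D_i = \sum e_j\xi_j$, equalities~\eqref{eq:kt} and~\eqref{eq:aj} give
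\begin{equation*}
-K_Z = (-K_M - H) + 2\sum_{j=0}^k \xi_j.
\end{equation*}
Now let $Y$ be defined by~\eqref{eq:y}.
By Lemma~\ref{lemma:cayley} it is smooth, and
\begin{equation*}
-K_Y = (-K_M - H) + \sum_{j=0}^k \xi_j + \sum_{j=0}^k (a_j - 1)\eta_j
\end{equation*}
is the restriction of an ample class on $T \times \prod \PP^{a_j - 1}$.
Hence the connected component of $Y$ that contains $P$ is a Fano variety, and by the same lemma it is a host of~$X$.
Its dimension is $\dim X + 2r$, where
\begin{equation*}
r = \sum_{j=0}^k (a_j - 1) = 2k + \sum_{j=0}^k e_j = 2k + \sum_i s(d_i).
\qedhere
\end{equation*}
\end{proof}

\bigskip

The second construction applies to divisors only, but allows several polarizations at once.
Let $H_1,\dots,H_\rho$ be globally generated divisor classes on $M$ such that $-K_M - \sum H_\alpha$ is ample.
For instance, $M$ can be any rational homogeneous variety, with the $H_\alpha$ the generators of its nef cone;
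indeed, all coefficients of $-K_M$ in this basis are at least~2.
In that case the next theorem covers every smooth connected ample divisor.

\begin{theorem}
\label{theorem:multi}
Any smooth connected divisor $X \subset M$ of class $\sum d_\alpha H_\alpha$ with all $d_\alpha \ge 1$ has a Fano host of dimension
\begin{equation*}
\dim X + \sum_\alpha \big( 4\lfloor \log_2 d_\alpha \rfloor + 2s(d_\alpha) \big) \le \dim X + 6\sum_\alpha \log_2(d_\alpha + 1).
\end{equation*}
\end{theorem}

\begin{proof}
For each $\alpha$ take the tower used in the previous proof for one equation of class $d_\alpha H_\alpha$.
We mark its numbers, classes and sections by the extra index~$\alpha$.
Let $T$ be the fiber product of these towers over~$M$.
The common zero scheme $S \subset T$ of all the $u_{\alpha j}$ is isomorphic to~$M$.
The common zero scheme~$T(I)$ of any set $I$ of these sections is smooth of expected codimension and contains~$S$.

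Put $D = \sum D_\alpha$, and let $F$ be the equation of~$X$.
The section $F \cdot \prod z_{\alpha j}^{\epsilon_{\alpha j}}$ of $\cO(D)$ restricts to $F$ on~$S$.
Since each $D_\alpha$ is globally generated, Lemma~\ref{lemma:tower} shows
that the sections of $\cO(D)$ vanishing on $S$ have no other common zeros.
Let $Z \subset T$ be the zero scheme of a general section of $\cO(D)$ restricting to~$F$.
The divisor $Z \cap T(I) \subset T(I)$ is smooth outside $S$ by Bertini's theorem.
It is smooth along $S$ as well, because $Z \cap S \cong X$ is a smooth divisor in~$S$.
Thus $Z$ is smooth and the $u_{\alpha j}$ are transverse on it.

As before, Lemma~\ref{lemma:cayley} provides a smooth $Y$ of the required dimension
with a fully faithful functor $\bD(X) \to \bD(Y)$, and the class
\begin{equation*}
-K_Y = \Big(-K_M - \sum_\alpha H_\alpha\Big) + \sum_{\alpha,j} \xi_{\alpha j} + \sum_{\alpha,j} (a_{\alpha j} - 1)\eta_{\alpha j}
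\end{equation*}
is ample. The component of $Y$ containing $P$ is the host we want.
\end{proof}

Read in the opposite direction, these theorems say that Fano varieties of moderate dimension carry very large invariants.

\begin{corollary}
\label{corollary:large}
\textup{(i)} A smooth plane curve of degree $d$ has Fano dimension at most $6\log_2(d+1) + 1$.
A hyperelliptic curve of genus $g \ge 2$ has Fano dimension at most $6\log_2(g+2) + 7$.

\textup{(ii)} For each $k \ge 4$ there is a Fano variety of dimension $8k + 1$ which is a host of a curve of genus greater than~$2^{2k^2}$,
and there is a Fano variety of dimension $8k + 2$ whose middle Betti number is at least~$2^{4k^2}$.

\textup{(iii)} For each prime $\ell \ge 5$ there is a Fano variety of dimension at most $18\log_2 \ell + 4$
on which the group of integral Hodge classes modulo algebraic classes has an element of order~$\ell$.
\end{corollary}

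\begin{proof}
(i) The first claim is~\eqref{eq:main} with $n = 1$.
On a hyperelliptic curve, a general pencil of degree $g + 1$ and the hyperelliptic pencil
define a birational map onto a curve of bidegree $(g+1,2)$ in $\PP^1 \times \PP^1$.
The image has arithmetic genus~$g$, so the map is an embedding, and Theorem~\ref{theorem:multi} applies.

(ii) A smooth complete intersection of $2k$ hypersurfaces of degree $2^k$ in $\PP^{2k+1}$ is a curve with
\begin{equation*}
2g - 2 = 2^{2k^2}(2k \cdot 2^k - 2k - 2) > 2^{2k^2 + 1}.
\end{equation*}
By Theorem~\ref{theorem:ci} it has a host of dimension $8k + 1$.
Similarly, a smooth hypersurface $X$ of dimension $n = 4k$ and degree $d = 2^k$ has a host $Y$ of dimension $8k + 2$.
By Lemma~\ref{lemma:cayley} the middle cohomology of~$X$ embeds into the middle cohomology of~$Y$.
As $n$ is even, we have
\begin{equation*}
b_n(X) \ge (d-1)^{n+2}/d = 2^{4k^2 + k}(1 - 2^{-k})^{4k+2} \ge 2^{4k^2},
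\end{equation*}
where the last step uses $k \ge 4$ and the inequality $1 - x \ge 4^{-x}$ for $0 \le x \le 1/2$.

(iii) Koll\'ar~\cite{Ko} proved that on a very general hypersurface $X \subset \PP^4$ of degree $\ell^3$
the degree of every curve is divisible by~$\ell$.
So the algebraic classes form a subgroup of $H^4(X,\ZZ) \cong \ZZ$ whose index is finite and divisible by~$\ell$.
The maps $\iota_*p^*$ and $p_*\iota^*$ of Lemma~\ref{lemma:cayley} preserve Hodge classes and algebraic classes.
Hence the quotient by this subgroup is a direct summand of the analogous quotient for the host~$Y$ of Theorem~\ref{theorem:ci}.
Finally, $\dim Y \le 3 + 6\log_2(\ell^3 + 1) \le 18\log_2 \ell + 4$.
\end{proof}

\begin{remark}
For $|J| = 1$, Lemma~\ref{lemma:cayley} is the usual Cayley trick, whose categorical form~\cite[Proposition~2.10]{O}
is the basis of the constructions in~\cite{KKLL} and~\cite{K18}.
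Our proof of full faithfulness is the standard one from~\cite{BO}.
Towers of projective bundles were used by Debarre, following an example of Batyrev,
to produce Fano varieties of large anticanonical degree, see~\cite[Chapter~5]{De}.
Corollary~\ref{corollary:large}(i) should be compared with the earlier hosts of curves.
Their dimension is $2g - 1$ for hyperelliptic curves~\cite{BO}, linear in~$d$ for plane curves~\cite{BBF},
and $3g - 3$ when the host is the moduli space of bundles of rank~2 with fixed determinant~\cite{FK,N}.
\end{remark}

\begin{remark}
This note does not settle Bondal's question for arbitrary varieties:
the method depends on $X$ being cut out by a regular sequence.
We also do not know whether the logarithm in~\eqref{eq:main} is the true order of growth for fixed~$n$,
since Lemma~\ref{lemma:lower} only shows that $\Fdim(X) \to \infty$ as $d \to \infty$.
Nor do we know whether condition~\eqref{eq:flag} can be dropped from Theorem~\ref{theorem:ci}.
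\end{remark}

\end{document}
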